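\documentclass[twocolumn,pra]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{An exact quantum clock for unknown local many-body dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Out-of-time-ordered (OTO) correlators diagnose many-body chaos, but measuring them calls for evolution in both directions of time. The `quantum clock' of Zhu, Hafezi and Grover lets an ancilla select the direction, provided that the Hamiltonian has been engineered and calibrated for this purpose. Here we build an exact clock from forward evolution alone, for any unknown unitary $U$ with a finite light cone. This covers all Floquet circuits of local gates and all quantum cellular automata, in any dimension. One tick of the clock is deterministic, has zero error, and uses $U$ a number of times that does not depend on the system size. For a light cone of radius $r$ in $D$ dimensions this number is $\exp[O(r^D)]$, which is optimal up to the constant in the exponent. Previous exact methods that cover this class need a number exponential in the system size. The construction rests on local singlet states, which isolate a piece of $U$ from its surroundings. For spin chains with an unknown time-independent Hamiltonian, it gives an approximate clock whose overhead grows more slowly than any power of size, time and inverse error.
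\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The growth of a local perturbation is a basic signature of chaos in a quantum many-body system. It is measured by the out-of-time-ordered (OTO) correlator
\be\label{oto}
F(t)=\langle O_2(t)^\dagger O_1^\dagger O_2(t) O_1\rangle ,
\ee
which came to prominence through the study of scrambling in black holes \cite{Shenker,MSS}. Such correlators have since been observed in nuclear spins, trapped ions and superconducting circuits \cite{Li,Garttner,Mi,Google}.

The experimental difficulty is that $O_2(t)$ contains a backward evolution, and an imperfect reversal is easily mistaken for scrambling \cite{SYH}. Swingle \textit{et al.} proposed to change the sign of the Hamiltonian with an external switch \cite{Swingle}. Zhu, Hafezi and Grover replaced the switch by an ancilla qubit, the `quantum clock', coupled to the system as $\tau^z\otimes H$ \cite{ZHG}. This removes the shot-to-shot fluctuations of the switch. However, the coupling is obtained perturbatively in specially designed cavity models, and static errors must still be calibrated away. One can also avoid reversal altogether \cite{Yao,Vermersch}, but experiments that run only forward can be exponentially less efficient \cite{Cotler}.

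A more recent line of work synthesizes the inverse from repeated forward calls. An arbitrary unitary of dimension $d$ can be inverted exactly with $O(d^2)$ calls \cite{YSMqubit,Chen}, and this order is necessary even for approximate inversion \cite{Odake,CYZ}. For $N$ qubits the cost is $4^N$. Cheaper exact methods exist when the generators have a known anticommutation pattern \cite{Mo} or generate an algebra with small irreducible blocks \cite{Lai}. A generic chaotic circuit has neither property. Approximate methods include simulation of negative time from short evolutions \cite{OdakeH} and pulse sequences whose cost is logarithmic in the precision but at least quadratic in $d$ \cite{ZChen}. Closest to our setting, Huang \textit{et al.} learn an unknown shallow circuit, and hence its inverse, to error $\epsilon$ from $O(N^2\log N/\epsilon^2)$ calls \cite{Huang}. They reach zero error with a constant number of calls only when the gates come from a known finite set, which excludes continuous miscalibration.

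In this paper we show that locality alone is enough. For every unknown unitary with a finite light cone, we construct an \emph{exact} quantum clock at a cost per tick that is \emph{independent of $N$}. No coupling has to be known or tuned, and no part of the evolution has to be switched off. To our knowledge, no exact method with subexponential cost was previously available for this class, and no approximate method with a cost independent of $N$.

The obstacle is that $U$ acts everywhere at once. Any region that we try to treat separately becomes entangled with its surroundings. We overcome this by preparing several copies of the region in a singlet state. The entanglement with the surroundings is then confined to a known subsystem that carries no data, and what remains is a small, exactly isometric piece of $U$. This step is the new ingredient. We combine it with two known ones: exact inversion of an isometry \cite{Chen,YSMiso}, and the factorization of $U\otimes U^\dagger$ into commuting local gates \cite{ANW}, which also underlies Ref.~\cite{Huang}.

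The paper is organized as follows. Sec.~\ref{sec:general} states the result and the measurement protocol, and Sec.~\ref{sec:construction} constructs the clock. Sec.~\ref{sec:models} gives examples and a lower bound on the cost. Sec.~\ref{sec:error} treats imperfections. Sec.~\ref{sec:ext} extends the scheme to Hamiltonian chains and to complex conjugation, and Sec.~\ref{sec:conc} concludes. Appendix~\ref{app:iso} gives the full sequence for inverting an isometry, and Appendix~\ref{app:chain} proves the estimate used for Hamiltonian chains.

\section{General scheme}\label{sec:general}

We consider $N$ sites of dimension $q$ on an arbitrary graph. Let $B_r(j)$ be the set of sites within distance $r$ of site $j$, and let $b(r)=\max_j|B_r(j)|$. The Hilbert space of a region $X$ is $\Hil_X$. One period of the dynamics is a unitary $U$, and $O(t)=U^{-t}OU^t$ for integer $t$.

We say that $U$ has \emph{range} $r$ if, for every operator $O$ on any site $j$, the operator $U^\dagger OU$ is supported in $B_r(j)$. This is the defining property of a quantum cellular automaton \cite{SW}; we do not assume translation invariance. The inverse then also has range $r$. Indeed, if $O'$ acts on a site outside $B_r(j)$, then
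\[
[UOU^\dagger,O']=U[O,U^\dagger O'U]U^\dagger=0 .
\]
Taking sums of products, conjugation by $U$ or $U^\dagger$ enlarges the support of any operator by at most the distance $r$.

Each site has a quantum memory. We call one memory qudit per site a \emph{layer}. A \emph{call} swaps a layer into the device, runs one period and swaps the layer out again. Between calls we apply known gates to the memory. Until Sec.~\ref{sec:error}, these gates are ideal and every call applies the same $U$.

Our clock acts on an ancilla qubit $\tau$, a system layer $A$ and a mirror layer $B$:
\be\label{clock}
C=\proj{0}\otimes U_AU_B^\dagger+\proj{1}\otimes U_A^\dagger U_B .
\ee
The system moves forward or backward according to the ancilla, and the mirror does the opposite. For $U=e^{-iHT}$, this is the evolution generated by $\tau^z\otimes(H_A-H_B)$. The mirror removes an unavoidable ambiguity. Calls cannot detect the phase of $U$ \cite{Araujo}, and without the mirror that phase would become a relative phase between the two branches.

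\medskip
\noindent\textbf{Main result.} \emph{There is a circuit, depending only on the graph, $q$ and $r$, that makes}
\be\label{Q}
Q\le 2\,b(6r)\,q^{\,b(3r)+2b(r)}
\ee
\emph{calls and, for every $U$ of range $r$, maps every input as}
\be\label{tick}
\ket{\Psi}\longmapsto C\ket{\Psi}\otimes\ket{g_U}.
\ee
\emph{The final state $\ket{g_U}$ of the work memory does not depend on $\ket{\Psi}$. Apart from two ancilla-controlled swaps of $A$ and $B$, every gate acts within a ball of radius $3r$. On graphs of bounded degree, $Q$, the depth of these local gates and the memory per site are bounded independently of $N$.}
\medskip

The circuit contains no measurement or postselection. With the ancilla in $\ket{1}$, it is an exact inverter of $U$.

Given $C$, we measure Eq.~\eqref{oto} for unitary $O_1,O_2$ with the Ramsey sequence of Ref.~\cite{ZHG}. The operators $O_1,O_2$ always act on layer $A$.
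\begin{enumerate}
\item Prepare $A$ in the state $\ket{\psi}$ of interest, $B$ in any state, and the ancilla in $(\ket0+\ket1)/\sqrt2$.
\item Apply $O_1$ if the ancilla is $\ket0$, then $C^t$, then $O_2$ if the ancilla is $\ket0$.
\item Apply $\tau^xC^{2t}\tau^x$.
\item Apply $O_2$ if the ancilla is $\ket1$, then $C^t$, then $O_1$ if the ancilla is $\ket1$.
\end{enumerate}
In each branch the powers of $U$ on the mirror add up to zero, so the mirror factors out. By Eq.~\eqref{tick}, so does the work memory. The remaining state is $(\ket0\ket{R}+\ket1\ket{L})/\sqrt2$, with
\[
\ket{R}=O_2(t)O_1\ket\psi,\qquad \ket{L}=O_1O_2(t)\ket\psi .
\]
Reading out the ancilla gives
\be\label{readout}
\langle\tau^x\rangle-i\langle\tau^y\rangle=\langle L|R\rangle=F(t).
\ee
Mixed and thermal initial states follow by linearity. Each shot uses $4Qt$ calls, and the only error is shot noise.

\section{Construction of the clock}\label{sec:construction}

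We first show how to keep a Bell pair intact through a call, although $U$ is unknown. We then use this pair to encode local data, to apply $U^\dagger OU$ for a local $O$, and finally to assemble $C$.

Around each site $j$ we use three nested regions,
\[
I_j=B_r(j),\qquad M_j=B_{2r}(j),\qquad W_j=B_{3r}(j),
\]
and we write $d_j=\dim\Hil_{I_j}$ and $n_j=\dim\Hil_{W_j}$. Let $\mathcal J$ be any set of sites at mutual distance greater than $6r$. The regions $W_j$ with $j\in\mathcal J$ are disjoint, and we treat them all at once.

\subsection{Singlet shield}\label{sec:shield}

Take $n=q^{b(3r)}$ fresh layers. For each $j\in\mathcal J$, prepare the region $W_j$ of the first $n_j$ layers in the totally antisymmetric state
\be
\ket{\Omega_j}=\frac{1}{\sqrt{n_j!}}\sum_{\pi}\mathrm{sgn}(\pi)\,\ket{\pi(1)}\cdots\ket{\pi(n_j)} .
\ee
Here $\ket1,\dots,\ket{n_j}$ is a basis of $\Hil_{W_j}$, and $\pi$ runs over permutations. For any unitary $v$ on $\Hil_{W_j}$,
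\be\label{det}
v^{\otimes n_j}\ket{\Omega_j}=\det(v)\ket{\Omega_j}.
\ee
This is the invariance familiar from decoherence-free subspaces \cite{ZR}. All other qudits of the $n$ layers are set to a fixed basis state. We call the total state $\ket{\Xi_0}$, and we define $\ket{\Xi_1}=U^{\otimes n}\ket{\Xi_0}$.

The singlets do not survive the calls, because $U$ acts across the boundary of $W_j$. Their symmetry, however, survives in the smaller region $M_j$. Let $u=e^{ih}$, with $h$ a traceless Hermitian operator on $M_j$. Then $U^\dagger hU$ is supported in $W_j$ and is also traceless. Hence $U^\dagger uU$ is a unitary on $W_j$ with determinant one. Applying $u$ in each of the first $n_j$ layers and using Eq.~\eqref{det}, we find
\be\label{inv}
u^{\otimes n_j}\ket{\Xi_1}=U^{\otimes n}(U^\dagger uU)^{\otimes n_j}\ket{\Xi_0}=\ket{\Xi_1}.
\ee
Thus $\ket{\Xi_1}$ is invariant under all of $\mathrm{SU}(\Hil_{M_j})$, whatever $U$ is.

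This invariance forces the state to contain a Bell pair. Decompose the region $M_j$ of layers $2,\dots,n_j$ under $\mathrm{SU}(\Hil_{M_j})$ as
\be\label{iso}
\Hil_{M_j}^{\otimes(n_j-1)}=(\overline{\Hil}_{M_j}\otimes\mathcal K_j)\oplus\Hil_j' .
\ee
The first summand collects all copies of the conjugate of the defining representation, and the group acts trivially on $\mathcal K_j$. By Schur's lemma, the product of $\Hil_{M_j}$ with an irreducible representation contains an invariant vector only if that representation is $\overline{\Hil}_{M_j}$. The invariant vector is then unique, and it is the maximally entangled state $\ket{\Phi_j}$. The invariant subspace of all $n_j$ layers is therefore $\ket{\Phi_j}\otimes\mathcal K_j$, where one half of $\ket{\Phi_j}$ is the region $M_j$ of layer~1.

The decomposition \eqref{iso} depends only on dimensions, so it is known. Let $Y_j$ be the gate that swaps the factor $\overline{\Hil}_{M_j}$ into a fresh register $\overline M_j$ on the first summand, and acts as the identity on the second. It does not touch layer~1. Equation~\eqref{inv} holds for every $j\in\mathcal J$, and the regions are disjoint. With $Y=\prod_{j\in\mathcal J}Y_j$ we obtain
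\be\label{shield}
Y\ket{\Xi_1}=\Big(\bigotimes_{j\in\mathcal J}\ket{\Phi_j}_{M_j\overline M_j}\Big)\otimes\ket{g}.
\ee
From here on, $M_j$ refers to layer~1. All dependence on $U$, including all entanglement across the boundaries, is in the state $\ket g$ of the remaining qudits.

\subsection{Local encoder}\label{sec:encoder}

We now insert data. Let $P_j$ be a register of dimension $d_j$, and let $\Sigma_j$ swap it with the region $I_j$ of layer~1. A \emph{round} consists of the following steps:
\begin{enumerate}
\item Prepare $\ket{\Xi_0}$.
\item Apply $\Sigma_j$ for all $j\in\mathcal J$.
\item Call $U$ once on each of the $n$ layers.
\item Apply $Y$.
\end{enumerate}
Applying $\Sigma_j$ before the calls is the same as applying $U\Sigma_jU^\dagger$ after them, with $U$ acting on layer~1. This operator is supported on $P_j$ and $M_j$, so it commutes with $Y$ and does not touch $\ket g$. By Eq.~\eqref{shield}, a round maps any state $\ket\phi$ of the data registers to
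\be\label{round}
\Big(\bigotimes_{j\in\mathcal J}V_j\Big)\ket\phi\otimes\ket g ,
\ee
where, for a state $\ket\varphi$ of $P_j$,
\be\label{V}
V_j\ket\varphi=(U\Sigma_jU^\dagger)\,\ket\varphi\ket{\Phi_j}.
\ee
Each $V_j$ is an exact isometry from $P_j$ into $P_jM_j\overline M_j$. It is unknown, but it is the same in every round and does not depend on the rest of $\mathcal J$. The state $\ket g$ does not depend on the data and can be discarded.

The encoder turns Heisenberg evolution into a known operation. Let $O$ act on site $j$ of layer~1, and possibly on an outside register. Then $\widetilde O=U^\dagger OU$ acts on $I_j$ and that register. Write $\widetilde O_P$ for the same operator with $I_j$ replaced by $P_j$. We have $\widetilde O\Sigma_j=\Sigma_j\widetilde O_P$, and $\widetilde O_P$ commutes with $U$. Therefore
\[
O\,U\Sigma_jU^\dagger=U\widetilde O\,\Sigma_jU^\dagger=U\Sigma_jU^\dagger\,\widetilde O_P ,
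\]
which by Eq.~\eqref{V} means
\be\label{intertwine}
O\,V_j=V_j\,\widetilde O_P .
\ee

\subsection{Exact Heisenberg gates}\label{sec:gates}

Let $O$ be a known unitary. By Eq.~\eqref{intertwine}, encoding and then applying $O$ gives $V_j\widetilde O_P\ket\varphi$. This state is still in the image of $V_j$, so it only remains to remove the encoding.

For this we use the following fact. An unknown isometry $V$ with input dimension $d\ge2$ can be undone exactly, $V\ket\varphi\mapsto\ket\varphi$, with $md-1$ further uses of $V$, where
\be\label{m}
m=\Big\lceil\frac{\pi}{2\arcsin(1/d)}\Big\rceil\le 2d .
\ee
The count does not depend on the output dimension. The uses occur in a fixed order, and the leftover state does not depend on $\ket\varphi$. Such an inversion follows from Refs.~\cite{Chen,YSMiso}, as also noted in Ref.~\cite{Goldin}. Appendix~\ref{app:iso} gives a direct proof in the form that we need.

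Now move the region $I_j$ of layer $A$ into $P_j$. Apply $V_j$, apply $O$, undo $V_j$, and move the result back. The net effect on layer $A$ is exactly $U^\dagger OU$.

This takes at most $2d_j^2$ uses of $V_j$. By Eq.~\eqref{round}, one round supplies one use to every $j\in\mathcal J$, and a site that has finished is dropped from later rounds. Hence we can apply $\prod_{j\in\mathcal J}U^\dagger O_jU$, for any known unitaries $O_j$ on the sites $j$ and on separate outside registers, with at most
\be\label{classcost}
2q^{2b(r)}\,n=2q^{\,b(3r)+2b(r)}
\ee
calls.

\subsection{Assembling the clock}\label{sec:assemble}

Choose $O_j=S_j$, the swap of site $j$ with the same site of the mirror layer. The $S_j$ commute, and their product $S$ swaps $A$ and $B$. As in Ref.~\cite{ANW},
\be\label{E}
E\equiv\prod_jU_A^\dagger S_jU_A=U_A^\dagger SU_A .
\ee
Each site has fewer than $b(6r)$ other sites within distance $6r$. A greedy coloring therefore splits the lattice into at most $b(6r)$ sets of the type $\mathcal J$. Treating them in turn implements $E$, and Eq.~\eqref{classcost} gives the bound \eqref{Q}.

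Finally,
\be
SE=U_AU_B^\dagger,\qquad ES=U_A^\dagger U_B .
\ee
We apply $S$ if the ancilla is $\ket1$, then $E$ unconditionally, then $S$ if the ancilla is $\ket0$. The result is Eq.~\eqref{clock}. No call is conditioned on the ancilla, and the discarded states are the same in both branches.

Within each color, the known gates act in parallel on disjoint balls $W_j$, on a number of qudits bounded in terms of $q$ and $b(3r)$. This completes the proof of the main result.

\section{Physical models and cost}\label{sec:models}

\subsection{Models}

A circuit of nearest-neighbor gates with depth $k$ per period has range at most $k$. The gates may be arbitrary and may differ from bond to bond. Their layout need not be known. For example, the XY chain of Ref.~\cite{ZHG}, with even and odd bonds activated in turn, has range $2$ for any couplings and pulse shapes. The kicked Ising model
\be\label{kicked}
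U=\exp\Big(-i\sum_{\langle jk\rangle}J_{jk}\sigma^z_j\sigma^z_k\Big)\prod_j u_j
\ee
has range $1$ on any graph, for all couplings $J_{jk}$ and all single-spin rotations $u_j$.

The proof never decomposes $U$ into gates. It therefore applies equally to automata that are not finite-depth circuits, such as lattice translations and the three-dimensional examples of Ref.~\cite{HFH}.

\subsection{Optimality}

On a $D$-dimensional cubic lattice with the maximum-norm distance, $b(r)\le(2r+1)^D$. The exponential dependence on $r^D$ in Eq.~\eqref{Q} cannot be avoided. Any unitary on a cube of $(r+1)^D$ sites has range $r$, so a clock for all such $U$ inverts an arbitrary unitary of dimension $d=q^{(r+1)^D}$. Exact deterministic inversion needs at least $d^2$ calls \cite{Odake}. For any lattice containing such a cube, the smallest possible number of calls per tick therefore obeys
\be\label{opt}
q^{2(r+1)^D}\le Q_{\min}\le 2(12r+1)^D q^{(6r+1)^D+2(2r+1)^D}.
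\ee
At fixed $q$ and $D$, this gives $\log Q_{\min}=\Theta(r^D)$. Inversion to a sufficiently small constant diamond-norm error still needs $\Omega(d^2)$ calls \cite{CYZ}, so this scaling also holds for approximate clocks.

The constants are large. For an open qubit chain with $r=1$, we have $d_j\le8$, $n=128$ and $m\le13$, and seven colors suffice. Our circuit then uses $7\times104\times128=93\,184$ calls per tick, for every $N$. This is below the bound $4^N$ for unstructured inversion once $N\ge9$, but it is far beyond present experiments.

\section{Engineered versus synthesized clock: error analysis}\label{sec:error}

\subsection{Engineered clock}

In Ref.~\cite{ZHG}, the two clock states produce two separate effective Hamiltonians. They are opposite only if a detuning condition is met, and in the local model it must be met on every site. A static mismatch replaces $-H$ by $-H+\delta H$, and its effect accumulates throughout the backward evolution. In return, that scheme needs a single ancilla and runs under a time-independent Hamiltonian, whereas ours needs local memory and many gates.

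\subsection{Synthesized clock}

\subsubsection{Static errors in the dynamics}

In our scheme both directions of time come from the same operation. Suppose that the device applies $U'$ instead of the intended $U$. If $U'$ has range $r$, then Eq.~\eqref{readout} is exactly the correlator of $U'$. The difference between $U'$ and $U$ need not be small. Miscalibrated gates, disorder and finite-range crosstalk change which dynamics is being studied, but they cause no reversal error at any $t$ or $N$.

\subsubsection{Drift and tails of the light cone}

Suppose instead that every call is within operator-norm distance $\delta$ of a fixed $U'$ of range $r$. Suppose also that $U$, the evolution whose correlator we want, is within $\delta$ of $U'$.

If all discarded registers are kept, the protocol is a product of isometries. Replacing the calls by $U'$ one at a time changes the output of a tick by at most $Q\delta$ in norm. The clocks \eqref{clock} of $U'$ and $U$ differ by at most $2\delta$. After $4t$ ticks the state is within $4t(Q+2)\delta$ of the ideal one. The real and imaginary parts of $F(t)$ are therefore each measured with a bias of at most
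\be\label{bias}
8t(Q+2)\,\delta .
\ee
Errors in the known gates add in the same way. The protocol does not correct these errors, nor does it correct decoherence.

\section{Extensions of the scheme}\label{sec:ext}

\subsubsection{Time-independent Hamiltonians}

Consider an open chain with an unknown Hamiltonian $H=\sum_xh_x$, where $h_x$ acts on sites $x,x+1$ and $\|h_x\|\le J$. The device applies $U=e^{-iHT}$ for a fixed $T$, and $JT$ need not be small. The light cone now has tails. Appendix~\ref{app:chain} shows that, for every integer $\ell\ge1$, there is a $U'$ of range $3\ell$ with
\be\label{delta}
\|U-U'\|\le\delta=NJT\,e^{4JT}\,\frac{(4JT)^\ell}{\ell!}.
\ee
We run the protocol with $r=3\ell$, which does not require knowing $U'$. Equation~\eqref{Q} gives $Q\le2(36\ell+1)q^{30\ell+3}$.

The bias \eqref{bias} is then at most $Nt\,c^\ell/\ell!$, where $c$ depends only on $q$ and $JT$. To make it smaller than $\epsilon$, it suffices to take $\ell=O(\Lambda/\log\Lambda)$ with $\Lambda=\log(Nt/\epsilon)$. The cost per tick is
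\be
Q=\exp\big[O(\Lambda/\log\Lambda)\big]=(Nt/\epsilon)^{o(1)}.
\ee
This argument is specific to one dimension. For $D\ge2$, the cost $\exp[O(\ell^D)]$ outgrows $\ell!$.

\subsubsection{Other correlators and complex conjugation}

Since $U^\dagger$ is exact, any product of operators $O(t)$ can be applied, at a cost linear in its total number of time steps. This includes the higher-order correlators of Ref.~\cite{Google}.

Teleportation-based tests of scrambling require the complex conjugate $U^*$ \cite{YY}, which we can also obtain exactly. The gate $G_j=U_A^\dagger S_jU_A$ acts on a known space of dimension $p=qd_j$, and Sec.~\ref{sec:gates} lets us apply it to any register of that dimension. On the antisymmetric subspace of $p-1$ such registers, $G_j^{\otimes(p-1)}$ acts as $\det(G_j)\,G_j^*$ \cite{Miyazaki}. Doing this for all $j$ implements $E^*$ up to a global phase, and $SE^*=U_A^*U_B^{\mathsf T}$. The cost is at most $q^{b(r)+1}$ times the bound \eqref{Q}, again independent of $N$.

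\section{Conclusion and outlook}\label{sec:conc}

We have shown that every many-body evolution with a finite light cone can drive its own quantum clock. The clock is exact, requires no knowledge of the couplings, and has a cost per tick set by the volume of the light cone instead of the volume of the system. OTO correlators of such dynamics can thus be measured without reversal error at a cost linear in time. This is consistent with the hardness results of Ref.~\cite{Cotler}, because we use quantum memory and access to a single period of the evolution.

Several questions remain open. The constant in the exponent of Eq.~\eqref{opt} is not determined, and closing this gap would show how practical the method can become. For restricted families such as Eq.~\eqref{kicked}, much smaller invariant states may replace the full singlet. Finally, we do not know whether evolution under a local Hamiltonian, whose light cone is not strict, can be reversed exactly at a cost polynomial in $N$.

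\appendix

\section{The complete sequence for inverting an isometry}\label{app:iso}

The sequence below adapts the amplitude amplification of Ref.~\cite{Chen} to isometries. We are given $V\ket\varphi$, where $V$ maps $\mathbb C^d$ into a known larger space. All steps are linear in $\ket\varphi$, so the input may be entangled with other systems.

\subsection{An invariant plane}

Label $d+1$ copies of $\mathbb C^d$ by $0,\dots,d$, and let $\ket\omega$ be the singlet of $d$ copies. Define
\[
\ket a=\ket\varphi_0\ket\omega_{1\dots d},\qquad \ket b=\mathrm{SWAP}_{0d}\ket a .
\]
Let $\Pi_a$ antisymmetrize registers $1,\dots,d$, and let $\Pi_b$ antisymmetrize registers $0,\dots,d-1$. Both are linear combinations of permutations. They therefore make sense on the output space of $V$ too, and they commute with applying $V$ to all the registers involved.

Each register of $\ket\omega$ is maximally mixed, so $\langle a(\varphi')|b(\varphi)\rangle=\langle\varphi'|\varphi\rangle/d$. The range of $\Pi_a$ consists of the vectors $\ket{a(\varphi')}$, and similarly for $\Pi_b$. With $\sin\Delta=1/d$, it follows that
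\[
\Pi_a\ket b=\sin\Delta\ket a,\qquad \Pi_b\ket a=\sin\Delta\ket b .
\]
Both projectors thus preserve the plane spanned by $\ket a$ and $\ket b$. In this plane, the unit vectors
\[
\ket{a^\perp}=\frac{\ket b-\sin\Delta\ket a}{\cos\Delta},\qquad
\ket{b^\perp}=\frac{\ket a-\sin\Delta\ket b}{\cos\Delta}
\]
are annihilated by $\Pi_a$ and $\Pi_b$, respectively. The maps $\ket\varphi\mapsto\ket a$ and $\ket\varphi\mapsto\ket{a^\perp}$ are known isometries.

Put $\ket{z_\theta}=\sin\theta\ket b+\cos\theta\ket{b^\perp}$. Then $\ket a=\ket{z_\Delta}$ and $\ket{a^\perp}=\cos\Delta\ket b-\sin\Delta\ket{b^\perp}$, so
\be\label{add}
\sin\theta\ket{a^\perp}+\cos\theta\ket a=\ket{z_{\theta+\Delta}} .
\ee
On the plane, the anti-Hermitian operator $[\Pi_b,\Pi_a]$ equals $\frac12\sin2\Delta\,(\ket b\bra{b^\perp}-\ket{b^\perp}\bra b)$. The known unitary
\[
\Gamma=\exp\big(\pi[\Pi_b,\Pi_a]/\sin2\Delta\big)
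\]
therefore maps $\ket{b^\perp}$ to $\ket b$. It is also a linear combination of permutations, so it maps $V^{\otimes(d+1)}\ket{b^\perp}$ to $V^{\otimes(d+1)}\ket b$.

\subsection{The cycle}

Let $V^{(k)}$ denote $V$ acting on register $k$, and define
\[
\ket{Z_\theta}=V^{(0)}\cdots V^{(d-1)}\ket{z_\theta}.
\]
From the given state $V\ket\varphi$ we prepare $\ket{Z_\Delta}$ by adding a singlet and using $V$ on $d-1$ of its registers. The goal is $\ket{Z_{\pi/2}}=\ket s\ket\varphi_d$. Here $\ket s=\pm V^{\otimes d}\ket\omega$, with a fixed sign, does not depend on $\ket\varphi$. The following cycle advances $\theta$ by $\Delta$ with $d$ uses of $V$.
\begin{enumerate}
\item Flip a fresh flag qubit on the range of $\Pi_b$. The state becomes
\[
\sin\theta\ket1\ket s\ket\varphi_d+\cos\theta\ket0V^{(0)}\cdots V^{(d-1)}\ket{b^\perp}.
\]
\item Apply to register $d$ the isometry $\ket\varphi\mapsto\ket{a^\perp}$ if the flag is $1$, and $\ket\varphi\mapsto\ket a$ if it is $0$. The first output factor stays in register $d$, and the others go to new registers $1',\dots,d'$. Then use $V$ on register $d$. The flag-$0$ branch is now $V^{\otimes(d+1)}\ket{b^\perp}\otimes\ket\omega_{1'\dots d'}$.
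\item If the flag is $0$, apply $\Gamma$ to registers $0,\dots,d$. That branch becomes $\ket s\otimes V\ket\varphi_d\otimes\ket\omega_{1'\dots d'}$.
\item Registers $0,\dots,d-1$ now hold $\ket s$ in both branches, so discard them. Rename $d,1',\dots,d'$ as $0,1,\dots,d$. The state is
\[
V^{(0)}\big(\sin\theta\ket1\ket{a^\perp}+\cos\theta\ket0\ket a\big).
\]
\item Flip the flag on the kernel of $\Pi_a$. This resets it to $0$, and by Eq.~\eqref{add} leaves $V^{(0)}\ket{z_{\theta+\Delta}}$.
\item Use $V$ on registers $1,\dots,d-1$ to obtain $\ket{Z_{\theta+\Delta}}$.
\end{enumerate}

To end exactly at $\pi/2$, we shorten the first cycle. Let $m=\lceil\pi/2\Delta\rceil$, which is at least $3$. The angle $\theta_*=\pi/2-(m-2)\Delta$ lies in $(\Delta,2\Delta]$. In the first cycle, where $\theta=\Delta$, multiply the flag-$1$ branch by $e^{i\eta}$. The final coefficient of $\ket{b^\perp}$ becomes $\cos^2\Delta-e^{i\eta}\sin^2\Delta$, whose modulus takes every value between $\cos2\Delta$ and $1$. Choose $\eta$ so that this modulus is $\cos\theta_*$. The remaining relative phase is known, and a gate $e^{i\eta'\Pi_b}$ removes it, leaving $\ket{Z_{\theta_*}}$ up to a known global phase.

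Another $m-2$ cycles give $\ket{Z_{\pi/2}}$, whose last register holds $\ket\varphi$. The total number of uses is $(d-1)+(m-1)d=md-1$. Since $\Delta\ge1/d$, we have $m\le2d$, as stated in Eq.~\eqref{m}.

\section{Finite-range approximation of a Hamiltonian chain}\label{app:chain}

We prove Eq.~\eqref{delta} by a standard Lieb--Robinson argument \cite{LR}, cutting the chain into blocks in the spirit of Ref.~\cite{HHKL}. Let $H_0$ be $H$ without the terms $h_x$ for which $x$ is a multiple of $2\ell$. In the interaction picture,
\be\label{ip}
U=e^{-iH_0T}\,\mathcal T\exp\Big(-i\int_0^T\!ds\sum_{x\in2\ell\mathbb Z}h_x(s)\Big),
\ee
where $h_x(s)=e^{iH_0s}h_xe^{-iH_0s}$.

Fix a removed bond $x$. For $k\ge1$, let $H^{(k)}$ be the sum of the terms of $H_0$ inside the window $[x+1-k,x+k]$. Define $h^{(k)}(s)=e^{iH^{(k)}s}h_xe^{-iH^{(k)}s}$, which is supported in that window, and set $h^{(0)}=0$. Let
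\[
f_k(s)=\|h^{(k+1)}(s)-h^{(k)}(s)\| .
\]
The difference $H^{(k+1)}-H^{(k)}$ consists of at most two bonds, and both commute with $h^{(k-1)}$. Duhamel's formula gives, for $k\ge1$,
\begin{align*}
f_k(s)&\le\int_0^s\!ds'\,\big\|[H^{(k+1)}-H^{(k)},h^{(k)}(s')]\big\|\\
&\le4J\int_0^s\!ds'\,f_{k-1}(s').
\end{align*}
Since $f_0\le J$, induction yields $f_k(s)\le J(4Js)^k/k!$. Summing over $k\ge\ell$,
\be\label{tail}
\|h_x(s)-h^{(\ell)}(s)\|\le Je^{4Js}\frac{(4Js)^\ell}{\ell!}.
\ee

Define $U'$ by replacing each $h_x(s)$ in Eq.~\eqref{ip} by its truncation $h^{(\ell)}(s)$. Two time-ordered exponentials differ by at most the integrated norm difference of their generators. There are fewer than $N$ removed bonds, so Eq.~\eqref{tail} implies Eq.~\eqref{delta}.

The windows of different removed bonds are disjoint. Hence $U'$ is a two-layer circuit of gates on at most $2\ell$ consecutive sites, with the layers offset by $\ell$. Its range is at most $3\ell$.

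\end{document}
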